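# Exact Refinement of Force Fields by Inversion of Phase Diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract**

Force fields are currently refined against phase diagrams by numerical optimization at a few state points, with no guarantee that the target can be reached. We solve the gas-liquid version of this inverse problem in closed form. One temperature-independent function of density, added to a base force field, reproduces a prescribed coexistence curve exactly over a whole temperature interval, up to the critical point. The function is an explicit integral of the base entropy and is unique once one isotherm is fixed. If that entropy is strictly concave in density, a diagram is attainable if and only if its two-phase regions never widen on heating. A finite-range version reproduces the corrected pressure with an error of order $1/R$ in the range $R$, for smooth corrections. Extensions match vapor pressures and melting densities. All results are analytical.

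A force field intended for the study of phase transitions should reproduce the measured phase diagram. Jin *et al.* [1] automated this requirement for gas-liquid coexistence. They sampled density distributions by hyper-parallel tempering Monte Carlo (HPTMC) [2], reweighted them with the multistate Bennett acceptance ratio (MBAR) [3], and minimized their divergence from a double Gaussian. For CO₂ the agreement with experiment remained imperfect after 840 optimization steps. Such a residual is generic. Seven temperatures supply fourteen densities, and a smooth four-parameter family reaches only a set of measure zero in that data space.

Other approaches change the objective or enlarge the model. They use reweighted saturation properties [4], free energy differences [5,6], differentiable equilibrium conditions [7], or the partition function modulus near Lee-Yang zeros [8]. Menon *et al.* [9] keep the base potential fixed and iterate an additive correction until transition temperatures fall within a tolerance. All of these methods address finitely many state points numerically. To our knowledge, none establishes which diagrams are attainable or whether the solution is unique.

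Several ingredients for answering these questions are known. Potentials that depend on the global [10] or local [11,12] density are used to impose an equation of state on coarse-grained models. The linearity of the coexistence conditions in the free energy underlies the thermodynamic analysis of alloy diagrams [13] and the inverse design of mean-field mixtures [14]. Integration of the Clapeyron equation traces the coexistence line of a given model [15]. Interactions with prescribed coexistence at one temperature are also known to exist in abstract settings [16].

In this work we show that a single function of density can impose an entire phase diagram. We give the function explicitly and prove that the target phases are globally stable. The refined potential is

$$U=U_0+V\,W(N/V),\tag{1}$$

where $U_0$ is the base force field for $N$ molecules in a volume $V$. The added term has the form of a long-range tail correction, with a general function $W$ in place of the usual multiple of $\rho^2$. It exerts no force. Structure and dynamics at fixed $N$, $V$ and $T$ therefore remain those of the base model.

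Set $k_\mathrm B=1$. Let $f_0(\rho,T)$ be the configurational free energy per volume of the base, and let $s_0=-\partial_Tf_0$. Temperatures lie in $I=[T_0,T_1]$. Densities lie in a set $K$, which is $[0,\rho_\mathrm m]$ in the thermodynamic limit and the grid of values $N/V\le\rho_\mathrm m$ in a finite box. We assume that $f_0$ and $s_0$ are continuous on $K\times I$.

The grand canonical density distribution of Eq. (1) is

$$p(\rho)\propto\exp\{-V[g_T(\rho)-\mu\rho]/T\},\qquad g_T(\rho)=f_0(\rho,T)+W(\rho).\tag{2}$$

This is exact with the finite-box $f_0$, and holds to leading exponential order with the limiting one. The single-phase densities form the set $D_T$ on which $g_T$ touches its convex envelope. The gaps of $D_T$ are the tie lines.

A *target diagram* is a closed subset of $K\times I$ whose slices $D_T$ contain both ends of $K$. It is *nested* if $D_T\subseteq D_{T'}$ whenever $T<T'$. An ordinary coexistence dome is nested, and so are diagrams with several domes that merge at triple points on cooling.

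For a function $h$ of density, let $\Lambda_Th$ equal $h$ on $D_T$ and interpolate linearly across each gap. This is the lever rule of the target. Our correction is

$$\boxed{\,W(\rho)=\Phi(\rho)-f_0(\rho,T_0)+\int_{T_0}^{T_1}\big[s_0(\rho,t)-\Lambda_ts_0(\rho,t)\big]\,dt+B(\rho).\,}\tag{3}$$

Here $\Phi$ is any continuous convex function that is affine across the gaps of $D_{T_0}$. It becomes the free energy on the lowest isotherm, and we normalize it by $\Phi(0)=0$. The function $B$ is continuous, zero on $D_{T_1}$ and positive elsewhere. It is absent when $T_1$ is at or above all critical temperatures.

We need one condition on the base:

**(H)** For every $t\in I$ and all $a<c<b$ in $K$ with $a,b\in D_t$, the value $s_0(c,t)$ lies strictly above the chord of $s_0(\cdot,t)$ from $a$ to $b$.

Condition (H) holds for every target if $s_0$ is strictly concave in density. Since $\partial_\rho(\partial P/\partial T)_\rho=-\rho\,\partial_\rho^2s_0$, this means that the isochores of the base become steeper as the density rises. The condition can be checked on sampled data, and it allows the base to have its own dome inside the target (**Supplemental Material (SM) Section S2**).

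**Theorem 1.**

(a) *If the target is nested and (H) holds, every $W$ of the form (3) has exactly the target diagram at every $T\in I$.*

(b) *For any base, with or without (H), every continuous $W$ with $W(0)=0$ that has the target diagram is of the form (3).*

(c) *If $s_0$ is concave in density, the diagram of every continuous $W$ is nested.*

For strictly concave $s_0$, the attainable diagrams are therefore precisely the nested ones. Sufficiently small hard spheres satisfy (H) rigorously, so every nested diagram is attained by some potential of the form (1). The proof is in **SM Section S1**.

Consider now a single dome, with a continuous increasing gas branch $\rho_\mathrm g(T)$ and a continuous decreasing liquid branch $\rho_\mathrm l(T)$. Let $\ell_t(\rho)$ be the straight line through the graph of $s_0(\cdot,t)$ at these two densities. The common tangent of the refined model is

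$$A_T(\rho)\equiv\mu_\mathrm{sat}(T)\rho-P_\mathrm{sat}(T)=A_{T_0}(\rho)-\int_{T_0}^T\ell_t(\rho)\,dt.\tag{4}$$

If $\tau(\rho)$ is the temperature at which $\rho$ lies on the target curve, Eq. (3) becomes

$$W(\rho)=A_{\tau(\rho)}(\rho)-f_0(\rho,\tau(\rho)).\tag{5}$$

The coexistence chemical potentials, which are optimization variables in Ref. [1], are thus given by a quadrature.

As a check, take the lattice entropy $s_0=-\rho\ln\rho-(1-\rho)\ln(1-\rho)$, with $f_0=-Ts_0$, and the dome $\tau=\chi(1-2\rho)/\ln[(1-\rho)/\rho]$. The chords are horizontal, and Eq. (5) gives $W'=\tau s_0'+\text{const}$. Hence $W=\chi\rho(1-\rho)$ up to an affine term, which is the regular-solution energy known to generate this dome.

The workflow has no optimization loop. One samples the base model over the required densities and temperatures, obtains $f_0$ from the MBAR histograms, and evaluates Eq. (3). It improves on Refs. [1,4-9] in three respects:

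(1) The match is exact on a continuum of temperatures. In a finite box, the histogram has two global maxima of equal height at the target particle numbers, rounded to integers (**SM Subsection S3.1**). No peak shape is assumed.

(2) Existence, uniqueness and global stability are proved. No initial guess, penalty term or resampling is involved.

(3) Sampling errors propagate in a controlled way. They enter $W$ linearly, and they shift the coexistence densities by at most the order of their square root (**SM Subsection S3.2**).

Inhomogeneous systems require a local correction. We use the form studied by Lebowitz, Mazel and Presutti [17],

$$U_R=U_0+\int W(\bar\rho(\mathbf x))\,d\mathbf x,\qquad \bar\rho(\mathbf x)=\sum_iJ_R(\mathbf x-\mathbf x_i),\tag{6}$$

where $J_R$ is the rotational average of the normalized indicator of a cube of side $R$. This potential has finite range, is invariant under rigid motions, and does not depend on temperature. The following estimate of Lebowitz-Penrose type [18] transfers Theorem 1 to it.

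**Theorem 2.** *Let the base have a hard core and otherwise bounded finite-range interactions, and let $W$ be Lipschitz. Let $P(\mu,T)=\max_\rho[\mu\rho-g_T(\rho)]$, and suppose the base has finite compressibility at a maximizing density $\rho_*$. Then the infinite-volume pressure of Eq. (6) satisfies $|P_R-P|\le CR^{-1/2}$. If $f_0$ is differentiable in density at $\rho_*$ and $W'$ is Lipschitz near $\rho_*$, then $|P_R-P|\le C/R$.*

**SM Section S4** gives the precise hypotheses and the proof. It also shows that the isotherms of Eq. (6) develop the target density jumps as $R\to\infty$.

Theorem 1 also bears on the parameter degeneracy reported in Ref. [1]. Once $W$ is admitted, all bases satisfying (H) fit the same coexistence densities, so these data cannot select among them. The vapor pressure can. By Eq. (4),

$$\frac{dP_\mathrm{sat}}{dT}=\ell_T(0)=\frac{\rho_\mathrm l\,s_0(\rho_\mathrm g,T)-\rho_\mathrm g\,s_0(\rho_\mathrm l,T)}{\rho_\mathrm l-\rho_\mathrm g}\tag{7}$$

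for every $W$ that fits the dome. This slope tests the base alone. A remaining error in it can be removed by a second function of density.

**Theorem 3.** *In the thermodynamic limit, let $T_1$ be subcritical and let the branches be $C^2$ with $\rho_\mathrm l'<0$. Suppose $s_0$ is $C^3$ for $0<\rho\le\rho_\mathrm m$ and $T$ in a neighborhood of $I$, with $\partial_\rho^2s_0<0$ and $\partial_Ts_0>0$. Let $P_*(T)>0$ be any vapor pressure curve whose slope is sufficiently close to Eq. (7) in $C^2(I)$. Then there are temperature-independent functions $\lambda$ and $W$ such that*

$$U=\lambda(N/V)\,U_0+V\,W(N/V)\tag{8}$$

*reproduces $\rho_\mathrm g$, $\rho_\mathrm l$, $P_*$ and the associated enthalpy of vaporization exactly on $I$.*

**SM Section S5** proves this and gives a criterion for larger mismatches. It also extends Eq. (5) to solid-liquid coexistence densities.

The scope of these results needs some comment. Exactness is obtained by enlarging the functional form, so we make no claim about the best values of a fixed set of Lennard-Jones parameters. We report no simulations, and we have not proved (H) for CO₂ models at liquid densities. Evaluating Eq. (3) requires $f_0$ between the peaks, which may call for flat-histogram sampling. For the local potential we prove convergence as $R\to\infty$, but neither a sharp transition nor a numerical accuracy at a given finite $R$. Finally, the shape of the dome near the critical point is imposed, and this does not imply correct critical fluctuations.

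In summary, refinement against a density-temperature phase diagram has an explicit solution within the class of density-dependent corrections. Equation (3) replaces the optimization by one integral over the base entropy. For strictly concave entropy it reaches every diagram that any correction in this class can reach.

---

# Supplemental Material

## S1. Proof of Theorem 1

### S1.1 Convex Envelopes

For a continuous function $g$ on $K$, let $\operatorname{conv}g$ be its largest convex minorant. We use the following elementary facts. The envelope is continuous, lies below every chord of $g$, and is affine across each gap of the set where it equals $g$. In the supremum norm,

$$\|\operatorname{conv}g-\operatorname{conv}\tilde g\|\le\|g-\tilde g\|.$$

The operator $\Lambda_t$ is linear, preserves continuity, and does not increase the supremum norm. Because the target is closed, the nearest points of $D_t$ on either side of a given $\rho$ are semicontinuous in $t$. The integrand in Eq. (3) is therefore measurable and bounded, and $W$ is continuous by dominated convergence.

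### S1.2 Existence

Condition (H) has two consequences. Applied to the ends of a gap, it gives

$$s_0(\rho,t)-\Lambda_ts_0(\rho,t)>0\qquad(\rho\notin D_t).\tag{S1}$$

Applied to three points of $D_t$, it shows that $s_0(\cdot,t)$ is strictly concave on $D_t$. Its linear interpolant $\Lambda_ts_0$ is then concave on $K$.

Define

$$F_T=\Phi-\int_{T_0}^T\Lambda_ts_0\,dt.\tag{S2}$$

This function is convex, since $\Phi$ and each $-\Lambda_ts_0$ are convex. By nesting, a gap of $D_T$ lies within a gap of $D_t$ for every $t\le T$. Hence $F_T$ is affine across each gap of $D_T$.

Inserting $f_0(\rho,T)=f_0(\rho,T_0)-\int_{T_0}^Ts_0\,dt$ and Eq. (3) into $g_T$ gives

$$g_T-F_T=B+\int_T^{T_1}(s_0-\Lambda_ts_0)\,dt.\tag{S3}$$

Both terms on the right are nonnegative. If $\rho\in D_T$, then $\rho\in D_t$ for all $t\ge T$, and both vanish.

Suppose instead that $\rho\notin D_T$. If $T=T_1$, then $B(\rho)>0$. If $T<T_1$, closedness of the target gives $\rho\notin D_t$ for $t$ slightly above $T$, and Eq. (S1) makes the integral positive.

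Thus $F_T$ is a convex minorant that touches $g_T$ exactly on $D_T$. Moreover,

$$F_T=\Lambda_TF_T=\Lambda_Tg_T\ge\operatorname{conv}g_T.$$

So $F_T=\operatorname{conv}g_T$, which proves (a). ∎

### S1.3 Uniqueness

Let a continuous $W$ have the diagram $D_T$, and now define $F_T=\operatorname{conv}g_T$. Fix $\rho$. The function $T\mapsto F_T(\rho)$ is Lipschitz with constant $\max|s_0|$. Since an envelope lies below every chord,

$$F_{T'}(\rho)\le\Lambda_Tg_{T'}(\rho)\qquad\text{for all }T'\in I,$$

with equality at $T'=T$. The right side is differentiable in $T'$. At every interior $T$ where the left side is also differentiable, the two derivatives must agree. Hence

$$\partial_TF_T(\rho)=-\Lambda_Ts_0(\rho,T)\qquad\text{for almost every }T.$$

Integration gives Eq. (S2) with $\Phi=F_{T_0}$. Put $B=g_{T_1}-F_{T_1}$. These two functions have the required properties, and solving $g_{T_1}=F_{T_1}+B$ for $W$ gives Eq. (3). This proves (b). ∎

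### S1.4 Necessity of Nesting

Let $s_0$ be concave and $T<T'$. The function $\operatorname{conv}g_T-\int_T^{T'}s_0\,dt$ is convex. It lies below $g_{T'}$ and equals it on $D_T$. Therefore $D_T\subseteq D_{T'}$, which proves (c). ∎

### S1.5 Absence of Additional Coexisting Phases

**Lemma.** *In the setting of Theorem 1(a), let $a<c<b$ be points of $K$, and let $c\in D_{t_*}$ for some $t_*<T$. Then $F_T$ is not affine between $a$ and $b$.*

*Proof.* Suppose it is. Every term of Eq. (S2) is convex, so $\Lambda_ts_0$ is affine between $a$ and $b$ for almost every $t<T$. Choose such a $t>t_*$, so that $c\in D_t$.

Let $a'\le a$ and $b'\ge b$ be the nearest points of $D_t$. Because $\Lambda_ts_0$ is affine across gaps, it is affine from $a'$ to $b'$. The graph of $s_0(\cdot,t)$ then has collinear points at $a'$, $c$ and $b'$, contrary to (H). ∎

For a single dome in the thermodynamic limit and $T>T_0$, every density outside $[\rho_\mathrm g(T),\rho_\mathrm l(T)]$ is single-phase at slightly lower temperatures too. The lemma shows that the affine part of $F_T$ cannot extend beyond this interval. The common tangent therefore touches $g_T$ only at the two target densities.

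On the tie line, Eq. (S2) reduces to Eq. (4). The contact condition $g_{\tau(\rho)}(\rho)=A_{\tau(\rho)}(\rho)$ is Eq. (5).

## S2. Base Force Fields Satisfying (H)

### S2.1 Hard Spheres

For spheres of diameter $d$, we have $f_0=-Ts_0(\rho)$. The virial series converges for $\rho d^3$ below a positive constant [19,20], and in that range

$$s_0''(\rho)=-\rho^{-1}\left[1+O(\rho d^3)\right].$$

For any given $\rho_\mathrm m$, a sufficiently small $d$ makes $s_0$ strictly concave on $K$. Condition (H) then holds for every target.

### S2.2 A Base with Its Own Dome

Suppose the base has differentiable branches $\rho^0_\mathrm g(T)$ and $\rho^0_\mathrm l(T)$, increasing and decreasing respectively, with coexistence chemical potential $\mu^0_\mathrm{sat}(T)$. Suppose also that $s_0$ is strictly concave in the single-phase regions, and that $\mu_0=\partial_\rho f_0$ is $C^1$ up to their boundaries.

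Inside the base dome, $s_0$ is affine with slope $-d\mu_\mathrm{sat}^0/dT$. Differentiating $\mu_0(\rho^0_\alpha(T),T)=\mu^0_\mathrm{sat}(T)$ gives the slope just outside:

$$\partial_\rho s_0=-\frac{d\mu^0_\mathrm{sat}}{dT}+\frac{\partial\mu_0}{\partial\rho}\,\frac{d\rho_\alpha^0}{dT},\qquad\alpha=\mathrm g,\mathrm l.$$

The last term is nonnegative on the gas side and nonpositive on the liquid side. So $s_0$ is concave on all of $K$, and it is affine only along the base tie line.

If that tie line lies strictly inside the target one, no interval with an endpoint in $D_t$ is contained in it. A concave function that is not affine on an interval lies strictly above its chord there, so (H) holds. A base dome that is too high can be lowered by multiplying $U_0$ by a constant smaller than one, which rescales all its temperatures.

## S3. Finite Boxes and Sampling Errors

### S3.1 The Refined Histogram

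In a finite box, $f_0=-(T/V)\ln Z_N$, where $Z_N$ is the configurational partition function including the factor $1/N!$. No assumption on the interaction range is needed here, so Ewald sums are allowed.

Take $D_T=K\setminus(\rho_\mathrm g(T),\rho_\mathrm l(T))$ and assume (H). The operator $\Lambda_t$ is then piecewise constant in $t$. The integral in Eq. (3) reduces exactly to a finite sum of differences of $f_0$, and no numerical differentiation is needed.

Let $T>T_0$ be subcritical, with $V\rho_\mathrm g(T)$ and $V\rho_\mathrm l(T)$ not integers. This excludes finitely many temperatures. The particle numbers

$$N_\mathrm g=\lfloor V\rho_\mathrm g(T)\rfloor,\qquad N_\mathrm l=\lceil V\rho_\mathrm l(T)\rceil$$

give consecutive points of $D_T$. By Theorem 1(a), the line through the corresponding points of $g_T$ supports $g_T$ and lies strictly below it in between.

Both points also belong to $D_t$ for $t$ slightly below $T$, so the lemma excludes any further contact. When $\mu$ is the slope of this line, Eq. (2) has exactly two global maxima, at $N_\mathrm g$ and $N_\mathrm l$. This is the equal-height convention for finite-size coexistence, whereas Ref. [1] uses equal areas.

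### S3.2 Stability

Consider a single dome closing at $T_1$, with $K$ an interval and $\partial_\rho^2s_0\le-\kappa<0$. Put $G=g_T-A_T$, and set $\tau=T_0$ outside the density range of the dome. Equations (3) and (4), together with $\Phi\ge A_{T_0}$, give

$$G(\rho)\ge\int_{\tau(\rho)}^T[\ell_t(\rho)-s_0(\rho,t)]\,dt\ge\frac\kappa2\int_{\tau(\rho)}^T[\rho-\rho_\mathrm g(t)][\rho-\rho_\mathrm l(t)]\,dt.\tag{S4}$$

The second step is the remainder formula for linear interpolation. For $T<\tau(\rho)$, both the integrand and the direction of integration change sign.

Fix $T\in(T_0,T_1)$, write $\Delta=\rho_\mathrm l(T)-\rho_\mathrm g(T)$, and let the branches have Lipschitz constant $L$ near $T$. Suppose $\rho$ is at a small distance $x$ from one target density. On an interval of length $x/2L$ adjacent to $T$, the two factors in Eq. (S4) have magnitudes at least $x/2$ and $\Delta/2$. Hence

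$$G(\rho)\ge\frac{\kappa\Delta}{16L}\,x^2.\tag{S5}$$

Away from the two target densities, $G$ has a positive lower bound.

Now evaluate Eq. (3) with continuous estimates of $f_0(\cdot,T_0)$ and $s_0$ whose errors are at most $\epsilon_f$ and $\epsilon_s$. The estimates need not satisfy (H). The error in $W$ is at most

$$\eta=\epsilon_f+2(T_1-T_0)\epsilon_s.$$

Let $c$ be the midpoint of the target tie line, and assume $2\eta<G(c)$. The perturbed free energy at $c$ lies above its chord between the target densities. So $c$ belongs to a perturbed tie line $(a,b)$, with common tangent $\hat A$.

The affine function $e=\hat A-A_T$ is at most $\eta$ at both target densities. It is at least $-\eta$ at $a$ and $b$. It follows that $|e(c)|\le\eta$ and $|e'|\le4\eta/\Delta$. Since $G\le e+\eta$ at $a$ and $b$,

$$G(a),\,G(b)\le6\eta\rho_\mathrm m/\Delta.$$

By Eq. (S5), $a$ and $b$ differ from the target densities by $O(\sqrt\eta)$.

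## S4. Proof of Theorem 2

### S4.1 Setting

Molecular centers are at least $d$ apart. Orientations, if present, are integrated with a normalized measure. On allowed configurations $U_0=\sum_iu_i$, where the site energies are uniformly bounded, invariant under rigid motions, and depend only on molecules closer than some $r>d$.

We use cubic boxes with free boundaries. The standard thermodynamic limit [20] gives a convex $f_0$, bounded below and finite below close packing, with $f_0(0)=0$. The base pressure is $P_0(\nu)=\sup_\rho(\nu\rho-f_0)$. The temperature is fixed and omitted from the arguments.

We take $\rho_\mathrm m$ below close packing and continue $W$ linearly beyond it. The slope is chosen large enough that, for the chemical potentials considered, $\mu\rho-f_0-W$ has its maximum over $\rho\ge0$ in $K$.

*Finite compressibility at $\rho_*$* means that for some $\nu$ and some $k>0$,

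$$h(\rho)\equiv f_0(\rho)-f_0(\rho_*)-\nu(\rho-\rho_*)\ge k(\rho-\rho_*)^2.\tag{S6}$$

If this holds near $\rho_*$, convexity extends it to all allowed densities with a smaller $k$.

Below, $R\ge r$, and $C$ denotes constants independent of $R$ and $V$. The limit $V\to\infty$ is taken first. The field $\bar\rho$ is bounded by $C$ and integrates to $N$. It vanishes outside a neighborhood $\Omega$ of the box with $|\Omega|=V+o(V)$.

### S4.2 A Bound on Local Density Fluctuations

Put $\theta=R^3/(R+r)^3$ and $Y=\int f_0(\theta\bar\rho)\,d\mathbf x$. We claim that

$$\sum_N\frac1{N!}\int e^{-(U_0-Y)/T}\le e^{CV/R+o(V)},\tag{S7}$$

where the integral runs over allowed configurations.

Let $Z_Q(n)$ be the base partition function of a cube of side $R$. Filling a large box with copies of this cube, separated by empty corridors of width $r$, shows that

$$Z_Q(n)\le\exp\left[-(R+r)^3f_0(\theta n/R^3)/T\right].$$

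Since $f_0$ is bounded below and $n\le CR^3$,

$$\sum_nZ_Q(n)\,e^{R^3f_0(\theta n/R^3)/T}\le e^{CR^2}.\tag{S8}$$

For a rotated and shifted grid $\mathcal G$ of such cubes, with occupation numbers $n_q$, define

$$Y_\mathcal G=\sum_qR^3f_0(\theta n_q/R^3).$$

The value $\bar\rho(\mathbf x)$ is the average density in the rotated cubes centered at $\mathbf x$. Convexity of $f_0$ therefore gives $Y\le\mathbb E_\mathcal GY_\mathcal G$, where the average is uniform over rotations and shifts. Convexity of the exponential then gives $e^{Y/T}\le\mathbb E_\mathcal Ge^{Y_\mathcal G/T}$.

For a fixed grid, remove all interactions between different cubes. This changes at most $CR^2$ site energies per cube, each by a bounded amount. Dropping the hard-core constraints between cubes can only increase the integral. The resulting sum factorizes over the $V/R^3+o(V)$ cubes that meet the box, and Eq. (S8) bounds each factor. Averaging over grids proves Eq. (S7).

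### S4.3 Upper Bound

Since $W$ is Lipschitz and $1-\theta\le C/R$, the definition of $P$ gives

$$\mu\bar\rho-W(\bar\rho)\le\mu\theta\bar\rho-W(\theta\bar\rho)+C/R\le P+f_0(\theta\bar\rho)+C/R.$$

Integrate this over $\Omega$ and insert it into the grand partition function of Eq. (6). Equation (S7) then yields $P_R\le P+C/R$.

### S4.4 Lower Bound

Let $\langle\cdot\rangle$ denote the base grand canonical average at chemical potential $\nu$. Equation (S6) implies $P_0(\nu)=\nu\rho_*-f_0(\rho_*)$, so

$$\int_\Omega h(\theta\bar\rho)\,d\mathbf x=Y-\nu\theta N+P_0(\nu)|\Omega|.$$

The base grand partition function is $e^{P_0V/T+o(V)}$, and $(1-\theta)N\le CV/R$. Equation (S7) therefore gives

$$\left\langle\exp\Big[\frac1T\int_\Omega h(\theta\bar\rho)\,d\mathbf x\Big]\right\rangle\le e^{CV/R+o(V)}.$$

By Jensen's inequality, Eq. (S6) and $|\bar\rho-\theta\bar\rho|\le C/R$,

$$\frac1V\int_\Omega\langle(\bar\rho-\rho_*)^2\rangle\,d\mathbf x\le\frac CR+o(1).\tag{S9}$$

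Put $w(\rho)=W(\rho)-(\mu-\nu)\rho$, so that $P=P_0(\nu)-w(\rho_*)$. The ratio of the refined partition function at $\mu$ to the base one at $\nu$ is $\langle e^{-\int w(\bar\rho)/T}\rangle$. A second use of Jensen's inequality gives

$$P_R\ge P-\limsup_{V\to\infty}\frac1V\int_\Omega\langle w(\bar\rho)-w(\rho_*)\rangle\,d\mathbf x.$$

For Lipschitz $W$, the Cauchy-Schwarz inequality and Eq. (S9) bound the last term by $CR^{-1/2}$.

Under the additional smoothness assumptions, $\nu=f_0'(\rho_*)$, and maximality of $\rho_*$ gives $w'(\rho_*)=0$. Then $w(\rho)-w(\rho_*)\le C(\rho-\rho_*)^2$, and Eq. (S9) bounds the last term by $C/R$. ∎

### S4.5 Convergence of the Density Jumps

Suppose Theorem 2 applies for $\mu$ near $\mu_\mathrm{sat}(T)$. By convexity, any equilibrium density $\rho_R$ at $\mu$ satisfies

$$\frac{P_R(\mu)-P_R(\mu-\delta)}\delta\le\rho_R\le\frac{P_R(\mu+\delta)-P_R(\mu)}\delta\qquad(\delta>0).$$

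Letting $R\to\infty$ and then $\delta\to0$ shows that every limit point of $\rho_R$ is a subgradient of $P$ at $\mu$. For $T>T_0$, these subgradients tend to $\rho_\mathrm g(T)$ as $\mu\uparrow\mu_\mathrm{sat}$ and to $\rho_\mathrm l(T)$ as $\mu\downarrow\mu_\mathrm{sat}$.

The hypotheses can be met for every nested target whose gaps stay away from zero density. Take the hard spheres of Subsection S2.1, with $\Phi=\Lambda_{T_0}f_0(\cdot,T_0)$ and $B=\operatorname{dist}(\cdot,D_{T_1})$. Then $W$ is Lipschitz. Every maximizer is positive because $f_0'(0^+)=-\infty$, and Eq. (S6) holds because $f_0''>0$ on $(0,\rho_\mathrm m]$.

## S5. Vapor Pressure and Melting

### S5.1 Proof of Theorem 3

At fixed $N$, the potential $\lambda U_0$ at temperature $T$ has the same configurational integral as $U_0$ at $T/\lambda$. The first term of Eq. (8) is therefore a new base, with

$$f_\lambda(\rho,T)=\lambda(\rho)f_0\big(\rho,T/\lambda(\rho)\big),\qquad s_\lambda(\rho,T)=s_0\big(\rho,T/\lambda(\rho)\big).$$

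Set $\lambda=1$ for $\rho\le\rho_\mathrm g(T_1)$. By Eq. (7), the new base gives the slope $P_*'$ precisely when

$$s_0\!\left(\rho_\mathrm l,\frac T{\lambda(\rho_\mathrm l)}\right)=s_0(\rho_\mathrm l,T)-\frac{\rho_\mathrm l-\rho_\mathrm g}{\rho_\mathrm g}\left[P_*'(T)-\ell_T(0)\right].\tag{S10}$$

Here the branches are evaluated at $T$, and $\ell_T$ refers to the original base.

This is one scalar equation at each temperature. Since $\partial_Ts_0>0$, the implicit function theorem gives a solution that tends to 1 in $C^2(I)$ as the bracket tends to zero in $C^2(I)$. Since $\rho_\mathrm l'<0$, the solution defines a $C^2$ function of the liquid density.

Extend $\lambda$ to the rest of $K$ with a comparably small $C^2$ norm of $\lambda-1$. On the compact set $[\rho_\mathrm g(T_1),\rho_\mathrm m]\times I$, the derivative $\partial_\rho^2s_0$ has a negative upper bound. For a small enough mismatch, $\partial_\rho^2s_\lambda$ is therefore negative there. At lower densities $s_\lambda=s_0$.

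Theorem 1(a) now applies to $f_\lambda$. Choose $\Phi$ strictly convex off the tie line, with saturation pressure $P_*(T_0)$. This is possible for any positive value, because a line with negative intercept can be joined convexly to the origin.

The refined model has the target dome, and Eq. (S10) gives $P_\mathrm{sat}=P_*$ on $I$. By the Clapeyron equation, its enthalpy of vaporization per molecule is $T(\rho_\mathrm g^{-1}-\rho_\mathrm l^{-1})P_*'$. ∎

Smallness was used only to solve Eq. (S10) and to verify (H). The conclusion holds for a mismatch of any size whenever Eq. (S10) has a continuous positive solution for which $s_\lambda$ satisfies (H).

### S5.2 Solid-Liquid Coexistence

Let a fixed structural criterion divide the configurations into fluid ($\alpha=1$) and solid ($\alpha=2$). Assume that the restricted free energies $f_\alpha$ have $C^1$ entropies $s_\alpha$. Let the target densities $0<\rho_1(T)<\rho_2(T)$ be continuous and strictly increasing, with ranges $K_\alpha$ and inverses $\tau_\alpha$.

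Let $\ell_t$ be the line through the two points $(\rho_\alpha(t),s_\alpha(\rho_\alpha(t),t))$, and define $A_T$ by Eq. (4). Add $VW_\alpha(N/V)$ to the energy of class $\alpha$, where

$$W_\alpha(\rho)=A_{\tau_\alpha(\rho)}(\rho)-f_\alpha(\rho,\tau_\alpha(\rho)).$$

**Proposition.** *Suppose the melting slope $\ell_t(0)$ exceeds the isochore slope $\gamma_\alpha=s_\alpha-\rho\,\partial_\rho s_\alpha$ throughout $K_\alpha\times I$, for both classes. Then, among states with densities in $K_\alpha$, the two target states are the only minimizers of the grand potential at $\mu_\mathrm{sat}(T)$, for every $T\in I$.*

*Proof.* By construction,

$$f_\alpha(\rho,T)+W_\alpha(\rho)-A_T(\rho)=\int_{\tau_\alpha(\rho)}^T[\ell_t(\rho)-s_\alpha(\rho,t)]\,dt.$$

The integrand vanishes at $\rho=\rho_\alpha(t)$, and

$$\partial_\rho\,\frac{\ell_t-s_\alpha}\rho=\frac{\gamma_\alpha-\ell_t(0)}{\rho^2}<0.$$

It therefore has the sign of $\rho_\alpha(t)-\rho$, which is the sign of $t-\tau_\alpha(\rho)$. The integral is zero at $\rho=\rho_\alpha(T)$ and positive everywhere else in $K_\alpha$. ∎
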